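\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\usepackage[shortlabels]{enumitem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Local Boundedness and Higher Order Gaussian Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ generate a strongly continuous semigroup on $L^p$ of a metric measure space,
$1<p<\infty$. Street deduced higher order Gaussian bounds for its kernel from volume doubling,
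a locality condition, and two scale invariant estimates for local solutions of
$\partial_t-A$ and $\partial_t-A^*$: one for $\sup|u|$ and one for $\partial_tu$.
We show that neither doubling nor the estimate for $\partial_tu$ is needed.
On doubling spaces we also prove the converse. Thus Gaussian bounds of any order are
equivalent to a mean value inequality, for an arbitrary semigroup. When they hold, the estimate
for $\partial_tu$ is equivalent to analyticity. The direct theorem has a local version which
covers derivatives of the kernel.
\end{abstract}

\section{Introduction}

Let $\mu$ be a $\sigma$-finite Borel measure on a metric space $(M,\rho)$, let $1<p<\infty$, and
let $A$ generate a strongly continuous semigroup $T(t)$ on $L^p(M,\mu)$. This paper
characterizes, on doubling spaces, the semigroups whose kernels satisfy Gaussian bounds of order $2\kappa$:
\begin{equation}\label{eq:intro}
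 |K_t(x,y)|\le \frac{C}{\mu(B(x,t^{1/2\kappa}))}
 \exp\Big(-c\Big(\frac{\rho(x,y)^{2\kappa}}{t}\Big)^{\frac1{2\kappa-1}}\Big).
\end{equation}

Street \cite[Theorem 3.3]{St} derived such bounds from a doubling condition, a locality
condition on $A$, and two a priori estimates. Informally, suppose $u$ solves $\partial_tu=Au$, or the
adjoint equation, in a cylinder $Q$ of radius $\delta$ and height $\delta^{2\kappa}$, and let $Q'$ be
a smaller concentric cylinder. The estimates are
\[
 \text{(I)}\quad \sup_{Q'}|u|\lesssim\Big(\frac1{|Q|}\iint_Q|u|^p\Big)^{1/p},
 \qquad\qquad
 \text{(II)}\quad \delta^{2\kappa}\|\partial_tu\|_{L^p(Q')}\lesssim\|u\|_{L^p(Q)}.
\]
In that proof the exponential factor comes from (II) and doubling, through the Gevrey regularity
method of Jerison and S\'anchez-Calle \cite{JS} and Hebisch \cite{He}. The theorem was later applied to
maximally subelliptic boundary value problems in \cite{St2}.

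We determine which of these hypotheses are needed.
\begin{itemize}
\item Locality and (I) already give Gaussian bounds. Both (II) and doubling can be deleted
(Theorem \ref{thm:direct}). Theorem \ref{thm:local} is a local version with derivatives.
\item On a doubling space, \eqref{eq:intro} implies locality and (I). The remaining hypotheses are
therefore necessary and sufficient, and they combine into a single mean value inequality (Theorem \ref{thm:equiv}).
\item Given \eqref{eq:intro}, estimate (II) is equivalent to (bounded) analyticity of $T(t)$, and to Gaussian
bounds for $\partial_tK_t$ (Theorem \ref{thm:time}). It can fail (Example \ref{ex:airy}).
\end{itemize}

The right side of (I) involves the future of $u$. So (I) does not directly say that a solution which
vanishes for $t<0$ is small shortly afterwards. We obtain this by compactness. By (I), among sufficiently
many time translates of $u$, two are nearly equal; and for a while one of the two has started and the
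other has not. Iterating the resulting gain across annuli produces the exponential.
For the converse one would normally multiply by a cutoff function, but this need not preserve the domain
of $A$. Instead, we use the semigroup to build a parametrix supported in a prescribed cylinder.

\begin{remark}
The closest earlier equivalence is due to Hofmann and Kim \cite{HK}: for second order parabolic systems in
divergence form, local boundedness is equivalent to Gaussian upper bounds. See \cite{Ba,AIN} for degenerate
and kinetic versions, \cite{AQ} for a related equivalence for higher order divergence form operators, and
\cite{GHH} for mean value inequalities for Dirichlet forms. Those works rely on energy estimates and cutoff
functions. We assume no quadratic form, cutoff functions, positivity, or analyticity.

Several ingredients of our proofs have predecessors. Lemma \ref{lem:pack} is a crude entropy bound of a known type,
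proved with a separating tree in the spirit of \cite{MV}. Iterating a small gain across annuli is familiar from
exit time estimates \cite{Bar}, and the weighted norm in Proposition \ref{prop:dg} is a form of Davies' method
\cite{Da}. Alternating between truncation and heat flow for ever shorter times, as in Lemma \ref{lem:cut}, is an idea of
Rogers, Strichartz, and Teplyaev \cite{RST}, who treated self-adjoint Laplacians. The space-time smoothing
\eqref{eq:star} was used by Hou and Saloff-Coste \cite{HS}.
\end{remark}

\section{The Setting and Assumptions}

Fix $p\in(1,\infty)$ with dual exponent $p'$, a real number $m=2\kappa>1$, and $\delta_0\in(0,\infty]$.
Let $B(x,\delta)$ be the open ball, and put
\[
 V(x,\delta)=\mu(B(x,\delta)),\qquad \ip fg=\int f\bar g\,d\mu,\qquad
 E_c(r,t)=\exp\big(-c\,(r^m/t)^{1/(m-1)}\big).
\]
The adjoint $T(t)^*$ is a strongly continuous semigroup on $L^{p'}$ with generator $A^*$, and the Fr\'echet space
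$\Dom(A^\infty)=\bigcap_j\Dom(A^j)$ is dense in $L^p$; see \cite{EN}. We assume
\[
 \|T(t)\|_{p\to p}\le M_0,\qquad t\ge0.
\]
As in \cite{St}, a general semigroup is treated by passing to $e^{-\omega_0t}T(t)$. Each condition on $T$ below
has a counterpart for $T^*$, obtained by replacing $(A,p)$ with $(A^*,p')$.

\subsection{Assumptions on the measure}

Whenever we impose a condition at $(x,\delta)$, it is understood that $0<V(x,r)<\infty$ for $0<r\le\delta$.
Since $\mu$ is $\sigma$-finite, any set of such points $x$ is separable.
Only Theorems \ref{thm:equiv} and \ref{thm:time} use the growth condition
\begin{equation}\tag{V}\label{V}
 0<V(x,\lambda\delta)\le De^{D\lambda}V(x,\delta)<\infty,\qquad x\in M,\quad 0<\delta<\delta_0,\quad\lambda\ge1 .
\end{equation}
For $\delta_0=\infty$ this is equivalent to doubling. For $\delta_0<\infty$ it allows exponential volume growth.

\subsection{Hypoellipticity assumptions}

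We recall the hypotheses of \cite{St}, without rescaling time. Let $I$ be an open interval and $B$ a ball.
A \emph{heat function} on $I\times B$ is a map $u:I\to\Dom(A^\infty)$, smooth on $I\cap(-\infty,t_0)$ and on
$I\cap[t_0,\infty)$ for some $t_0$, such that $u|_B\in C^\infty(I;L^p(B))$ and
$\partial_t^j(u|_B)=(A^ju)|_B$ for all $j$. Put
\[
 Q(x,\delta)=\big(-\tfrac12\delta^m,\tfrac12\delta^m\big)\times B(x,\delta),\qquad
 \|u\|_{x,\delta}^p=\frac{1}{\delta^mV(x,\delta)}\int_{-\delta^m/2}^{\delta^m/2}\int_{B(x,\delta/2)}|u|^p\,d\mu\,dt .
\]
Fix $a\in(0,1/2]$ and $C_0\ge1$. Let $X:\Dom(A^\infty)\to L^p$ and $Y:\Dom((A^*)^\infty)\to L^{p'}$ be continuous
linear maps, and let $S_X,S_Y$ be positive functions. The following are conditions at $(x,\delta)$.
\begin{description}
\item[(L)] Every $f\in L^p$ vanishing on the closure of $B(x,\delta)$ is an $L^p$ limit of functions
$\phi\in\Dom(A^\infty)$ with $A^j\phi|_{B(x,\delta)}=0$ for all $j\ge0$.
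\item[(H)] Every heat function $u$ on $Q(x,\delta)$ satisfies
\begin{equation}\label{eq:mv}
 \|u(t)\|_{L^\infty(B(x,a\delta))}\le C_0\|u\|_{x,\delta},\qquad |t|<a\delta^m .
\end{equation}
\item[(H$_X$)] For every heat function $u$ on $Q(x,\delta)$ and $|t|<a\delta^m$, the function $Xu(t)$ is continuous on
$B(x,a\delta)$, and $S_X(\delta)|Xu(t)|\le\|u\|_{x,\delta}$ there.
\item[(D)] Every heat function $u$ on $(-\delta^m,\delta^m)\times B(x,\delta)$ satisfies
\[
 \delta^m\|\partial_tu\|_{L^p((-a\delta^m,a\delta^m)\times B(x,a\delta))}\le
 C_0\|u\|_{L^p((-\delta^m,\delta^m)\times B(x,\delta))}.
\]
\end{description}
Here (L) is Assumption 1 of \cite{St} (Locality), (H$_X$) is part of Assumption 4 (Hypoellipticity I), and (D) is
Assumption 6 (Hypoellipticity II). Condition (H) is the case $X=I$ of (H$_X$), with $S_X$ constant and continuity omitted.

\subsection{The mean value inequality}

Let $T_+(t)=T(t)$ for $t\ge0$ and $T_+(t)=0$ for $t<0$.

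\begin{definition}
An \emph{elementary solution} on $I\times B(x,\delta)$ is a finite sum
\begin{equation}\label{eq:elem}
 u(t)=\sum_iT_+(t-t_i)f_i,\qquad f_i\in L^p,
\end{equation}
where for each $i$ either $t_i<\inf I$, or $f_i=0$ on $\{z:\rho(x,z)\le\delta\}$.
We say {\bf (MV)} holds at $(x,\delta)$ if \eqref{eq:mv} holds for all elementary solutions on $Q(x,\delta)$.
\end{definition}

This is our main hypothesis. It follows from (L) and (H), by Lemma \ref{lem:approx}.
In the converse direction we estimate a larger class of solutions.

\begin{definition}
A function $u\in L^p(I\times B)$ is a \emph{weak solution} if
$\iint_{I\times B}u\,\overline{(\partial_t+A^*)\psi}=0$ for every $\psi\in C_c^\infty(I;\Dom((A^*)^\infty))$ such that all
$\psi(t)$ and $A^*\psi(t)$ vanish outside $B$.
\end{definition}

Elementary solutions and heat functions are weak solutions on relatively compact subintervals of $I$. To see this, integrate the
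derivative of $\ip{f_i}{T(t-t_i)^*\psi(t)}$ over $t>t_i$, respectively that of $\ip{u(t)}{\psi(t)}$ over $I$.

\section{The Main Results}

A constant is \emph{admissible} if it depends only on $p,m,M_0,a,C_0$, and on $D$ when a doubling constant $D$ is part of the hypotheses. Put
\[
 \delta(x,y,t)=\tfrac18\Big(\big(\rho(x,y)+t^{1/m}\big)\wedge\delta_0\Big).
\]

\begin{theorem}\label{thm:direct}
Suppose that $T$ and $T^*$ satisfy {\rm(MV)} at every $(x,\delta)$ with $\delta<\delta_0$; for instance, suppose they
satisfy {\rm(L)} and {\rm(H)}. Then for each $t>0$, $T(t)$ has an integral kernel, and for almost every $(x,y)$,
\begin{equation}\label{eq:direct}
 |K_t(x,y)|\le C\,V(x,\delta)^{-1/p}\,V(y,\delta)^{-1/p'}E_c(\rho(x,y)\wedge\delta_0,t),\qquad\delta=\delta(x,y,t),
\end{equation}
where $C,c>0$ are admissible. If $t\le\delta_0^m$, then $\rho(x,y)\wedge\delta_0$ may be replaced with $\rho(x,y)$.
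\end{theorem}

Under hypothesis (a) below there are unique $k_t\in L^{p'}$ and $l_t\in L^p$ with $XT(t)\phi(x)=\ip\phi{k_t}$ and
$YT(t)^*\psi(y)=\ip\psi{l_t}$ (Lemma \ref{lem:probes}). As in \cite{St}, the kernel of $XT(t)Y^*$ at $(x,y)$ is
$X\overline YK_t(x,y)=\ip{l_{t/2}}{k_{t/2}}$.

\begin{theorem}\label{thm:local}
Fix $x,y\in M$. Assume:
\begin{enumerate}[(a)]
\item For all $\delta<\delta_0$, $T$ satisfies {\rm(L)} and {\rm(H$_X$)} at $(x,\delta)$, and $T^*$ satisfies {\rm(L)} and
{\rm(H$_Y$)} at $(y,\delta)$.
\item At least one of the following holds.
 \begin{enumerate}[label=(b\arabic*)]
 \item $T$ satisfies {\rm(MV)} at $(z,\delta)$ whenever $\rho(x,z)+\delta<\delta_0$.
 \item $T$ satisfies {\rm(D)} at $(z,\delta)$ whenever $\rho(x,z)+\delta<\delta_0$, and $V(z,2\delta)\le DV(z,\delta)$
 whenever $\rho(x,z)+2\delta<\delta_0$.
 \end{enumerate}
\end{enumerate}
Then there are admissible $C,c>0$ such that for all $t>0$, with $\delta=\delta(x,y,t)$,
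\[
 |X\overline YK_t(x,y)|\le C\,S_X(\delta)^{-1}S_Y(\delta)^{-1}V(x,\delta)^{-1/p}V(y,\delta)^{-1/p'}
 E_c(\rho(x,y)\wedge\delta_0,t).
\]
\end{theorem}

\begin{remark}
The hypotheses of \cite[Theorem 3.3]{St} include (a) and (b2), the analogue of (b2) for $T^*$ near $y$, and doubling of
$S_X$ and $S_Y$. With these doubling conditions $\delta$ may be replaced with $8\delta$. So Theorem \ref{thm:local} contains the
estimate of that theorem without time derivatives, except that our constants depend on $p$. Time derivatives are the subject of Theorem \ref{thm:time}.
\end{remark}

\begin{theorem}\label{thm:equiv}
Assume \eqref{V}. The following are equivalent. In each statement the constants are independent of the points, radii, times, and solutions involved.
\begin{enumerate}[(i)]
\item For $0<t<\delta_0^m$, $T(t)$ has a kernel satisfying, almost everywhere,
\begin{equation}\label{eq:gauss}
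 |K_t(x,y)|\le C\,V(x,t^{1/m})^{-1}E_c(\rho(x,y),t).
\end{equation}
\item $T$ and $T^*$ satisfy {\rm(MV)} at every $(x,\delta)$ with $\delta<\delta_0$.
\item $T$ and $T^*$ satisfy {\rm(L)} and {\rm(H)} at every $(x,\delta)$ with $\delta<\delta_0$.
\item For $\delta<\delta_0$, every weak solution $u$ on $Q=(t_0-\delta^m,t_0)\times B(x,\delta)$ satisfies
\[
 \|u\|_{L^\infty((t_0-\delta^m/2,\,t_0)\times B(x,\delta/2))}\le\frac C{\delta^mV(x,\delta)}\iint_Q|u|,
\]
and the same holds for $T^*$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:time}
Assume \eqref{V} and the equivalent conditions of Theorem \ref{thm:equiv}. The following are equivalent.
\begin{enumerate}[(a)]
\item $T$ satisfies {\rm(D)}, with uniform constants, at every $(x,\delta)$ with $\delta<\delta_0$.
\item For $0<t<\delta_0^m$, $T(t)L^p\subseteq\Dom(A)$ and $\|AT(t)\|_{p\to p}\le C/t$.
\item There is $c>0$ such that for $0<t<\delta_0^m$ and $j\ge1$, $T(t)L^p\subseteq\Dom(A^j)$ and
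$\partial_t^jT(t)=A^jT(t)$ has a kernel bounded by $C_jt^{-j}V(x,t^{1/m})^{-1}E_c(\rho(x,y),t)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Condition (b) says that $T(t)$ is analytic if $\delta_0<\infty$, and bounded analytic if $\delta_0=\infty$. It passes to $T^*$ by duality.
It already follows from the case $j=1$ of (c), so (D) is necessary for the time derivative bounds.
We prove the converse statements only for kernels with Gaussian bounds on all of $M\times M$; we make no claim about a converse to the local Theorem \ref{thm:local}.
\end{remark}

\section{Examples}

\begin{example}[(D) can fail]\label{ex:airy}
Let $M=\R$, $p=2$, and let $m$ be even. The operator $-(-\partial_x^2)^{m/2}+ix$ corresponds to the contraction semigroup
\[
 \widehat{T(t)f}(\xi)=\exp\Big(-\int_0^t(\xi-s)^m\,ds\Big)\hat f(\xi-t),\qquad
 K_t(x,y)=\frac{e^{ity}}{2\pi}\int e^{i(x-y)\xi-\int_0^t(\xi-s)^mds}\,d\xi .
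\]
For real $\xi,\lambda$ we have $\operatorname{Re}(\xi+i\lambda)^m\ge\frac12\xi^m-C\lambda^m$, and
$\int_0^t(\xi-s)^mds\ge t(\xi-t/2)^m$. Shifting the contour gives
$|K_t(x,y)|\le Ct^{-1/m}e^{-\lambda|x-y|+Ct\lambda^m}$ for all $\lambda\ge0$, and \eqref{eq:gauss} follows for all $t$. By Theorem
\ref{thm:equiv}, (L), (H), and (MV) hold with $\delta_0=\infty$.

Conjugation by translation by $b$ turns $T(t)$ into $e^{itb}T(t)$. Hence, for $s\ne t$,
$\|T(t)-T(s)\|=\|T(t)+T(s)\|$, and so $\|T(t)-T(s)\|\ge\|T(t)\|>0$. Thus $T(t)$ is nowhere norm continuous. By Theorem \ref{thm:time},
(D) does not hold uniformly on $\R$ for any $\delta_0$, even after multiplying $T(t)$ by $e^{-\omega_0t}$.
\end{example}

\begin{example}[The role of doubling]
(MV) does not imply doubling. Take $M=\mathbb Z$, $\mu(\{n\})=e^{|n|}$, $T(t)=e^{-t}I$, and $a=1/4$. Elementary solutions equal
$e^{-t}u(0)$ on the ball. Comparing with times in $(-\delta^m/2,-3\delta^m/8)$ gives
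$|u(t,z)|^p\le8(2\delta+1)e^{2\delta-p\delta^m/8}\|u\|_{x,\delta}^p$ for $|t|<a\delta^m$ and $z\in B(x,a\delta)$. So (MV) holds with $\delta_0=\infty$.

On the other hand, \eqref{V} cannot be removed from Theorem \ref{thm:equiv}. On hyperbolic $3$-space, with $p=m=2$, the heat kernel
$(4\pi t)^{-3/2}(\rho/\sinh\rho)e^{-t-\rho^2/4t}$ satisfies \eqref{eq:gauss} for all $t$. Applying (MV) to
$T_+(\cdot+\delta^2)\one_{B(x,n)}$ and letting $n\to\infty$ would give $V(x,\delta)\le C_0^2V(x,\delta/2)$, which is false for large $\delta$.
\end{example}

\section{The Proof}

Fix $\eta\in C_c^\infty(1/2,1)$ with $\eta\ge0$ and $\int\eta=1$, and put $\eta_s(\tau)=s^{-1}\eta(\tau/s)$.
We state lemmas for $T$ and also use them for $T^*$.

\subsection{Lemmas about measures}

\begin{lemma}\label{lem:pack}
For $\epsilon>0$ there is $n=n(p,\epsilon)$ with the following property. Let $F$ be a subspace of an $L^p$ space, $\nu$ a probability
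measure, and $\Lambda:F\to L^\infty(\nu)$ a linear map of norm at most $1$. If $f_1,\dots,f_n$ lie in the unit ball of $F$, then
$\|\Lambda(f_i-f_j)\|_{L^p(\nu)}\le\epsilon$ for some $i\ne j$.
\end{lemma}

\begin{proof}
Let $q=\max(p,p')$, $\epsilon_1=2^{1-p}\epsilon^p$, and $n=2^L$ with $L>(8/\epsilon_1)^q$. Suppose the conclusion fails, and put
$g_i=\Lambda f_i$. Since $|g_i-g_j|\le2$, we have $\|g_i-g_j\|_{L^1(\nu)}>\epsilon_1$ for $i\ne j$. After discarding a null set,
$|\sum c_ig_i(z)|\le\|\sum c_if_i\|$ for all $z$ and all rational $c_i$.

For $J\subseteq\{1,\dots,n\}$ let $f_J$ be the average of $f_i$ over $i\in J$. Suppose $|J|\ge2$ is even. There is a point $z$ at which the
average of $|g_i(z)-g_j(z)|$ over $J\times J$ exceeds $\epsilon_1/2$. Taking real or imaginary parts of the $g_i(z)$, we get real numbers $b_i$
for which the average of $|b_i-b_j|$ exceeds $\epsilon_1/4$. Split $J$ into equal halves $J'$ and $J''$ on which $b_i\ge b$ and
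$b_i\le b$, respectively, where $b$ is a median. Then
\[
 \|f_{J'}-f_{J''}\|\ge\frac2{|J|}\Big(\sum_{J'}b_i-\sum_{J''}b_i\Big)=\frac2{|J|}\sum_J|b_i-b|
 \ge\frac1{|J|^2}\sum_{J\times J}|b_i-b_j|>\frac{\epsilon_1}4 .
\]
Clarkson's inequalities give $\|\frac{f+g}2\|^q+\|\frac{f-g}2\|^q\le\max(\|f\|,\|g\|)^q$ in $L^p$. As $f_J$ is the midpoint of $f_{J'}$ and
$f_{J''}$, passing to one of the two halves increases $\|f_J\|^q$ by at least $(\epsilon_1/8)^q$. Halving $L$ times yields an $i$ with $\|f_i\|>1$,
a contradiction.
\end{proof}

\begin{lemma}\label{lem:ae}
Let $g$ be measurable on a separable metric space with a Borel measure. For almost every $z$, we have
$|g(z)|\le\|g\|_{L^\infty(U)}$ for every neighborhood $U$ of $z$.
\end{lemma}

\begin{proof}
For rational $q$, let $O_q$ be the union of all open sets on which $|g|\le q$ almost everywhere. It is a countable union of such sets, so
$O_q\cap\{|g|>q\}$ is null. The claim holds outside these null sets.
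\end{proof}

\subsection{Heat functions and elementary solutions}

Call a sum \eqref{eq:elem} \emph{regular} on $I\times B$ if all $f_i\in\Dom(A^\infty)$ and, for each $i$, either $t_i<\inf I$ or
$A^jf_i|_B=0$ for all $j\ge0$.

\begin{lemma}\label{lem:approx}
\begin{enumerate}[(i)]
\item If $u$ is regular on $I\times B$, then $u_s=\eta_s*u$ is a heat function on $I\times B$ for small $s$. As $s\to0$, $u_s\to u$ in
$L^p_{\rm loc}(\R;L^p)$, and $u_s(t)\to u(t)$ in $\Dom(A^\infty)$ for $t\notin\{t_i\}$.
\item If {\rm(L)} holds at $(x,\delta)$, then every elementary solution on $I\times B(x,\delta)$ is a limit in $L^p$, uniformly in $t$, of regular sums with
the same $t_i$.
\item {\rm(L)} and {\rm(H)} at $(x,\delta)$ imply {\rm(MV)} at $(x,\delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $u_s\in C^\infty(\R;\Dom(A^\infty))$ and $(\partial_t-A)u_s=\sum_i\eta_s(t-t_i)f_i$. For small $s$, every power of $A$ applied to this
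function vanishes on $I\times B$. Since $\partial_t^j-A^j=\sum_{l<j}\partial_t^lA^{j-1-l}(\partial_t-A)$, $u_s$ is a heat function. The convergence
holds because $u$ is locally bounded, and continuous off $\{t_i\}$, with values in $\Dom(A^\infty)$. This proves (i). For (ii), approximate each $f_i$.
An $L^\infty$ bound persists under $L^p$ limits, so (i) and (ii) give \eqref{eq:mv} for $t\notin\{t_i\}$. The right continuity of $u$ gives it for all $t$.
\end{proof}

The next lemma replaces the estimate for $\partial_tu$.

\begin{lemma}\label{lem:short}
For $\epsilon>0$ there is $h>0$, depending only on $\epsilon,p,m,a,C_0$, such that the following holds. Suppose {\rm(MV)} holds at $(z,\delta)$ and at
$(z,a\delta)$. If $u$ is an elementary solution on $\R\times B(z,\delta)$ which vanishes for $t<0$, then
\[
 \|u(t)\|_{L^\infty(B(z,a^2\delta))}\le\epsilon\|u\|_{z,\delta},\qquad0\le t<h\delta^m .
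\]
\end{lemma}

\begin{proof}
It suffices to bound the left side by $\epsilon$ when $\|u\|_{z,\delta}\le1$. Let $n=n(p,\epsilon/C_0^2)$ and $h=a^{m+1}/n$. Put
$u_j(t)=u(t-jh\delta^m)$ for $0\le j<n$. All linear combinations of the $u_j$ are elementary solutions. Also $\|u_j\|_{z,\delta}\le1$, because $u$ vanishes
for $t<0$.

Let $\nu$ be the normalized product measure on $Z=(-\frac12(a\delta)^m,\frac12(a\delta)^m)\times B(z,a\delta/2)$. By (MV) at $(z,\delta)$, the map
$v\mapsto C_0^{-1}v|_Z$ has norm at most $1$ from the span of the $u_j$, normed by $\|\cdot\|_{z,\delta}$, into $L^\infty(\nu)$. Lemma \ref{lem:pack} gives
$i<j$ with
\[
 \|u_i-u_j\|_{z,a\delta}\le\|u_i-u_j\|_{L^p(\nu)}\le\epsilon/C_0 .
\]
By (MV) at $(z,a\delta)$, $\|u_i(s)-u_j(s)\|_{L^\infty(B(z,a^2\delta))}\le\epsilon$ for $0\le s<a(a\delta)^m=nh\delta^m$. Take $s=t+ih\delta^m$. Then
$u_i(s)=u(t)$ and $u_j(s)=0$.
\end{proof}

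\subsection{Operator bounds}

Fix $x\in M$ and $0<R<\infty$, and write $B_r=B(x,r)$. In this subsection we assume one of the following:
\begin{enumerate}[(1)]
\item (MV) holds at $(z,\delta)$ whenever $\delta<\delta_0$ and $\rho(x,z)+\delta<R$.
\item $R\le\delta_0$, (L) holds at $(x,\delta)$ for all $\delta<\delta_0$, and (b2) of Theorem \ref{thm:local} holds.
\end{enumerate}

\begin{lemma}\label{lem:annulus}
There is an admissible $h>0$ such that the following holds. Let $\delta<\delta_0$, $r+\delta\le R$, and $0<\tau<h\delta^m$. Let $f\in L^p$ vanish on
$B_{r+\delta}$, and put $\mathcal N(r')=\sup_{0\le t\le\tau}\|T(t)f\|_{L^p(B_{r'})}$. Then $\mathcal N(r)\le\frac14\mathcal N(r+\delta)$.
\end{lemma}

\begin{proof}
We remove the part of the solution lying outside $B_{r+\delta}$ at time $\tau$:
\begin{equation}\label{eq:trunc}
 u(t)=T_+(t)f-T_+(t-\tau)\big(\one_{M\setminus B_{r+\delta}}T(\tau)f\big).
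\end{equation}
Then $u(t)=T(t)f$ for $0\le t<\tau$, and $u(t)=T(t-\tau)(\one_{B_{r+\delta}}T(\tau)f)$ for $t\ge\tau$. Hence
\begin{equation}\label{eq:future}
 \|u(t)\|_{L^p(B_{r+\delta})}\le M_0\,\mathcal N(r+\delta)\qquad\text{for all }t .
\end{equation}
By continuity, it suffices to estimate $\|u(t)\|_{L^p(B_r)}$ for fixed $t\in(0,\tau)$.

Assume (1), and take $h$ from Lemma \ref{lem:short} with $\epsilon=1/(4M_0)$. For each $z\in B_r$, $u$ is an elementary solution on
$\R\times B(z,\delta)$. By Lemmas \ref{lem:short} and \ref{lem:ae}, $|u(t,z)|\le\epsilon\|u\|_{z,\delta}$ for almost every $z\in B_r$. Therefore
\[
 \int_{B_r}|u(t)|^p\,d\mu\le\frac{\epsilon^p}{\delta^m}\int_0^{\delta^m/2}\int_{B_{r+\delta}}|u(s,w)|^p
 \int_{B_r\cap B(w,\delta/2)}\frac{d\mu(z)}{V(z,\delta)}\,d\mu(w)\,ds .
\]
The innermost integral is at most $1$, since $B(w,\delta/2)\subseteq B(z,\delta)$ for $z\in B(w,\delta/2)$. Now \eqref{eq:future} gives the claim.

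Assume (2). Put $\sigma=\delta/8$ and require $h\le8^{-m}a$. Let $z\in B_r$. If $v$ is a heat function on $\R\times B_{r+\delta/2}$ vanishing for
negative times, then $v(t)=\int_0^t\partial_sv\,ds$ on this ball. H\"older's inequality and (D) give
\[
 \|v(t)\|_{L^p(B(z,a\sigma))}\le C_0\tau^{1/p'}\sigma^{-m}\|v\|_{L^p((0,\sigma^m)\times B(z,\sigma))}.
\]
By Lemma \ref{lem:approx} the same holds for $u$. Let $z$ run over a maximal $a\sigma$-separated subset of $B_r$. The balls $B(z,a\sigma)$ cover $B_r$,
and the balls $B(z,\sigma)$ have bounded overlap because $V(z,3\sigma)\le CV(z,a\sigma/2)$. Summing $p$th powers and using \eqref{eq:future} gives
$\mathcal N(r)\le Ch^{1/p'}\mathcal N(r+\delta)$. Take $h$ small.
\end{proof}

\begin{proposition}\label{prop:dg}
If $R\le\delta_0$ or $t\le\delta_0^m$, then
$\|\one_{B_{R/2}}T(t)\one_{M\setminus B_R}\|_{p\to p}\le CE_c(R,t)$ with admissible $C,c>0$.
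\end{proposition}

\begin{proof}
Let $N\ge1$ be an integer with $\delta:=R/(2N)<\delta_0$. Put $U_j=B_{R/2+j\delta}$ for $0\le j\le N$, and $U_{N+1}=M$. Define
\[
 \|f\|_*=\max_{0\le j\le N+1}2^{-j}\|f\|_{L^p(U_j)} .
\]
Let $\tau<h\delta^m$. If $i\le j\le N$ and $g=0$ on $U_j$, then $j-i$ applications of Lemma \ref{lem:annulus} give
$\|T(\tau)g\|_{L^p(U_i)}\le4^{i-j}M_0\|g\|_p$. Writing $f=\one_{U_i}f+\sum_{j=i}^N\one_{U_{j+1}\setminus U_j}f$, we obtain
\[
 \|T(\tau)f\|_{L^p(U_i)}\le M_0\Big(2^i+\sum_{j\ge i}4^{i-j}2^{j+1}\Big)\|f\|_*=5M_0\,2^i\|f\|_* .
\]
This is trivially true for $i=N+1$ as well, so $\|T(\tau)f\|_*\le5M_0\|f\|_*$. Write $T(t)=T(t/n)^n$ with $n=1+\lfloor t/(h\delta^m)\rfloor$.
If $f=0$ on $B_R$, then $\|f\|_*=2^{-N-1}\|f\|_p$. Hence
\begin{equation}\label{eq:dgN}
 \|\one_{B_{R/2}}T(t)\one_{M\setminus B_R}\|_{p\to p}\le(5M_0)^{1+t(2N)^m/(hR^m)}\,2^{-N}.
\end{equation}
Choose $c_1>0$ with $(5M_0)^{2^mc_1^{m-1}/h}\le2^{1/2}$, and put $N_1=\lfloor c_1(R^m/t)^{1/(m-1)}\rfloor$. If $N_1=0$, the trivial bound $M_0$ suffices.
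Otherwise take $N=N_1$ if $R\le\delta_0$, and $N=\max(N_1,\lceil R/\delta_0\rceil)$ if $R>\delta_0$. In the latter case $t\le\delta_0^m$. In both cases $\delta<\delta_0$ and
$t(2N)^m/R^m\le2^mc_1^{m-1}N+4^m$. So \eqref{eq:dgN} is at most $C2^{-N_1/2}$.
\end{proof}

\subsection{Pointwise bounds}

We isolate the property of the rows of the kernel that we need.

\begin{definition}
A \emph{probe} for $T$ at $(x,\delta)$, of size $\alpha$, is a family $(k_t)_{t>0}$ in $L^{p'}$ such that $k_{t+s}=T(s)^*k_t$ and
\[
 \Big|\sum_{t_i<0}\ip{f_i}{k_{-t_i}}\Big|\le\alpha\sup_{|t|<\delta^m/2}\|u(t)\|_{L^p(B(x,\delta))}
\]
for every elementary solution \eqref{eq:elem} on $Q(x,\delta)$ with all $t_i\ne0$.
\end{definition}

\begin{lemma}\label{lem:probes}
\begin{enumerate}[(i)]
\item If {\rm(MV)} holds at $(x,\delta)$ and $g\in L^{p'}$ vanishes outside $B(x,a\delta)$, then $T(t)^*g$ is a probe at $(x,\delta)$ of size
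$C_0V(x,\delta)^{-1/p}\|g\|_1$.
\item Suppose {\rm(L)} and {\rm(H$_X$)} hold at $(x,\delta)$ for all $\delta<\delta_0$. Then there is a unique $k_t\in L^{p'}$ with
$XT(t)\phi(x)=\ip\phi{k_t}$ for $\phi\in\Dom(A^\infty)$. For every $\delta<\delta_0$, it is a probe at $(x,\delta)$ of size $S_X(\delta)^{-1}V(x,\delta)^{-1/p}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) the sum to be estimated is $\ip{u(0)}g$, and \eqref{eq:mv} applies. In (ii), $T(t+\cdot)\phi$ is a heat function on $Q(x,\sigma)$ for small
$\sigma$. So $XT(t)\phi$ is continuous near $x$, and $|XT(t)\phi(x)|\le C_t\|\phi\|_p$. This gives $k_t$, and uniqueness gives $k_{t+s}=T(s)^*k_t$.
Let $u$ be regular on $Q(x,\delta)$ with all $t_i\ne0$. By Lemma \ref{lem:approx}(i) and the continuity of $X$, we have
$S_X(\delta)|Xu(0)|\le\|u\|_{x,\delta}$ almost everywhere on $B(x,a\delta)$. Since $Xu(0)$ is continuous near $x$, this holds at $x$, where
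$Xu(0)=\sum_{t_i<0}\ip{f_i}{k_{-t_i}}$. Lemma \ref{lem:approx}(ii) extends the inequality to all elementary solutions.
\end{proof}

\begin{lemma}\label{lem:two}
Let $k$ be a probe for $T$ at $(x,\delta)$ of size $\alpha$, and let $l$ be a probe for $T^*$ at $(y,\delta)$ of size $\beta$. Put
$B=B(x,2\delta)$, $B'=B(y,2\delta)$, and $\gamma(t)=\sup_{0\le s\le t}\|\one_BT(s)\one_{B'}\|_{p\to p}$.
\begin{enumerate}[(i)]
\item If $t\ge2\delta^m$, then $|\ip{l_{t/2}}{k_{t/2}}|\le M_0^2\alpha\beta$.
\item If $B\cap B'=\emptyset$ and $\gamma(s)\to0$ as $s\to0$, then $|\ip{l_{t/2}}{k_{t/2}}|\le M_0^2\alpha\beta\gamma(t)$ for all $t>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $s\ge\delta^m$, testing with $u=T_+(\cdot+s)f$ gives $\|k_s\|_{p'}\le M_0\alpha$. Likewise $\|l_s\|_p\le M_0\beta$, and (i) follows.

For (ii), let $f=0$ on $B$ and $s,\epsilon>0$. As in \eqref{eq:trunc}, test with
$u=T_+(\cdot+s)f-T_+(\cdot-\epsilon)(\one_{M\setminus B}T(s+\epsilon)f)$. Letting $\epsilon\to0$ gives
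\begin{equation}\label{eq:causal}
 |\ip f{k_s}|\le M_0\alpha\sup_{0\le\sigma\le s}\|T(\sigma)f\|_{L^p(B)} .
\end{equation}
In particular, $\|k_s\|_{L^{p'}(B')}\le M_0\alpha\gamma(s)$. The quantity $\ip{l_{t-s}}{k_s}$ is independent of $s\in(0,t)$. Split
$k_s=\one_{B'}k_s+g_s$. The first piece contributes $o(1)$ as $s\to0$, since $\|l_{t-s}\|_p\le M_0\|l_{t/2}\|_p$ for $s\le t/2$. For the second, use
\eqref{eq:causal} for $l$, together with $T(\sigma)^*g_s=k_{s+\sigma}-T(\sigma)^*(\one_{B'}k_s)$:
\[
 |\ip{l_{t-s}}{g_s}|\le M_0\beta\sup_{0\le\sigma\le t-s}\|T(\sigma)^*g_s\|_{L^{p'}(B')}
 \le M_0\beta\big(M_0\alpha\gamma(t)+M_0^2\alpha\gamma(s)\big).
\]
Let $s\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Write $\rho=\rho(x,y)$ and $\delta=\delta(x,y,t)$. We apply Lemma \ref{lem:two} to the probes of Lemma \ref{lem:probes}(ii).
If $\rho<6\delta$, then $t^{1/m}\ge8\delta-\rho>2\delta$. So part (i) applies, and $E_c(\rho,t)$ is bounded below because $\rho<3t^{1/m}$.
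If $\rho\ge6\delta$, let $R=(2\rho/3)\wedge\delta_0$. Then $R\ge4\delta$ and $R+2\delta\le\rho$, so $B\subseteq B(x,R/2)$ and
$B'\subseteq M\setminus B(x,R)$. Proposition \ref{prop:dg} gives $\gamma(s)\le CE_c(R,s)$ for all $s>0$, and part (ii) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:direct}]
Applying (MV) to $T_+(\cdot+t)f$ shows that each point has a neighborhood $U$ for which $T(t):L^p\to L^\infty(U)$ is bounded. By the Dunford--Pettis theorem
(see \cite{AB}), such an operator is given by a measurable kernel with $K_t(x,\cdot)\in L^{p'}$ for almost every $x\in U$. Countably many sets $U$ cover $M$, so $K_t$ exists.

Fix $x,y$, and let $\delta=\delta(x,y,t)$. Let $g\in L^{p'}$ and $f\in L^p$ vanish outside $B(x,a\delta)$ and $B(y,a\delta)$, respectively. Repeat the preceding proof with the probes
$k_s=T(s)^*g$ and $l_s=T(s)f$ of Lemma \ref{lem:probes}(i). If $t\le\delta_0^m$, we may take $R=2\rho/3$ there. This bounds $|\ip{T(t)f}g|$ by $\|f\|_1\|g\|_1$ times the claimed
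bound at $(x,y)$. Hence that bound dominates the essential supremum of $|K_t|$ on $B(x,a\delta)\times B(y,a\delta)$. Apply Lemma \ref{lem:ae} on $M\times M$.
\end{proof}

\subsection{Cutting off}

In this subsection we assume \eqref{V} and \eqref{eq:gauss}. Constants may depend on those in these two inequalities, and on $p$ and $m$.
With $\sigma=\rho(x,y)/t^{1/m}$ and $t<\delta_0^m$, \eqref{V} gives
\begin{equation}\label{eq:swap}
 V(y,t^{1/m})\le V(x,(1+\sigma)t^{1/m})\le De^{D(1+\sigma)}V(x,t^{1/m}),
\end{equation}
while $E_c(\rho(x,y),t)=\exp(-c\sigma^{m/(m-1)})$. So $T^*$ also satisfies \eqref{eq:gauss}, with other constants. Summing over annuli and using Schur's test, we get
\begin{equation}\label{eq:od}
 \|\one_UT(t)\one_W\|_{q\to q}\le C_N\big(1+\dist(U,W)^m/t\big)^{-N},\qquad 1\le q\le\infty,\quad N\ge0,\quad t<\delta_0^m,
\end{equation}
for all Borel sets $U,W$. The hypotheses are invariant under $(\rho,t,\delta_0)\mapsto(\rho/\delta,t/\delta^m,\delta_0/\delta)$, and under multiplying $\mu$ by a
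constant. So we may assume $\delta_0>1$.

For functions on $\R\times M$, $\|\cdot\|_q$ denotes the $L^q(\R\times M)$ norm. For $\theta\in C_c^\infty(0,1)$ and $w\in C_c^\infty(\R;L^p)$ define
\begin{equation}\label{eq:star}
 (\theta\star w)(t)=\int\theta(\tau)T(\tau)w(t-\tau)\,d\tau .
\end{equation}
The semigroup law gives $\theta_1\star(\theta_2\star w)=(\theta_1*\theta_2)\star w$. Integration by parts in $\tau$ shows that
$\theta\star w\in C_c^\infty(\R;\Dom(A^\infty))$ and
\begin{equation}\label{eq:H}
 (\partial_t-A)(\theta\star w)=\theta'\star w .
\end{equation}
If $\supp\theta\subseteq(0,s)$, then \eqref{eq:od} and Minkowski's inequality give
\begin{equation}\label{eq:odstar}
 \|\one_U(\theta\star(\one_Ww))\|_q\le C_N\|\theta\|_{L^1}\big(1+\dist(U,W)^m/s\big)^{-N}\|w\|_q .
\end{equation}

\begin{lemma}\label{lem:cut}
Let $d:M\to\R$ be $1$-Lipschitz, $r>0$, and $0<s\le1/4$. Let $\theta\in C_c^\infty(0,s)$ satisfy $\|\theta^{(n)}\|_{L^1}\le b_ns^{-n}$ for all $n\ge0$.
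Let $f\in C_c^\infty(\R;L^p)$ vanish where $d>0$, and put $s_k=4^{-mk}s$. Then there are $e_k\in C_c^\infty(\R;L^p)$, $k\ge1$, such that
\begin{equation}\label{eq:ek}
 \|e_k\|_q\le C_Ns_k^N\|f\|_q,\qquad q\in\{1,p\},\quad N\ge0,
\end{equation}
and such that the series
\[
 w=\theta\star f-\sum_{k\ge1}\eta_{s_k}\star e_k
\]
converges in $C_c^\infty(\R;\Dom(A^\infty))$. Its support in time lies in $\supp f+[0,2s]$, and $A^jw(t)=0$ on $\{d>r\}$ for all $t$ and all $j\ge0$.
The maps $f\mapsto e_k$ are linear and commute with $\partial_t$. The constants $C_N$ may depend on $r$ and $(b_n)$, but not otherwise on $s,\theta,d$, or $f$.
\end{lemma}

\begin{proof}
Let $r_k=r(1-2^{-k})$. Starting from $w_1=\theta\star f$, define
\[
 e_k=\one_{\{d>r_k\}}w_k,\qquad g_k=w_k-e_k,\qquad w_{k+1}=w_k-\eta_{s_k}\star e_k,
\]
and put $g_0=f$. Then $g_j$ vanishes where $d>r_j$. By \eqref{eq:odstar}, $\|g_j\|_q\le CL^j\|f\|_q$ for a constant $L\ge1$. Since
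$w_{k+1}=w_k-\eta_{s_k}\star w_k+\eta_{s_k}\star g_k$, induction gives
\[
 w_{k+1}=\sum_{j=0}^k\theta_{j,k}\star g_j,\qquad\theta_{j,k}=\Delta_k\cdots\Delta_{j+1}\theta_j .
\]
Here $\Delta_i\zeta=\zeta-\eta_{s_i}*\zeta$, $\theta_0=\theta$, and $\theta_j=\eta_{s_j}$ for $j\ge1$. The function $\theta_{j,k}$ is supported in $(0,2s_j)$.

We claim that
\begin{equation}\label{eq:thetajk}
 \|\theta_{j,k}\|_{L^1}\le C_N2^k(s_k/s_j)^N .
\end{equation}
Indeed, $\Delta_i$ commutes with differentiation, and $\|\Delta_i\zeta\|_{L^1}\le\min(2\|\zeta\|_{L^1},s_i\|\zeta'\|_{L^1})$. If $k-j\ge N$, use the second bound for the
$N$ indices $i>k-N$, for which $s_i\le4^{mN}s_k$, and the first bound for the others. If $k-j<N$, the first bound suffices, as $s_k/s_j\ge4^{-mN}$.

For $j\le k$, the distance between $\{d\le r_j\}$ and $\{d>r_{k+1}\}$ is at least $r2^{-j-1}$. Since $s_j^{1/2}\le2^{-mj}$, we have
$(r2^{-j-1})^m/s_j\ge(r/2)^ms_j^{-1/2}$. So \eqref{eq:odstar}, with $2N$ in place of $N$, and \eqref{eq:thetajk} give
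\[
 \|e_{k+1}\|_q\le C_N\sum_{j=0}^k2^k(s_k/s_j)^Ns_j^N\|g_j\|_q\le C_N(k+1)(2L)^ks_k^N\|f\|_q .
\]
The factor $(k+1)(2L)^k$ is bounded by a fixed power of $1/s_k$, and $s_k=4^ms_{k+1}$. As $N$ is arbitrary, \eqref{eq:ek} follows.

The construction commutes with $\partial_t$, so \eqref{eq:ek} also holds for $\partial_t^ie_k$ and $\partial_t^if$. By \eqref{eq:H},
$\partial_t^i(\partial_t-A)^j(\eta_{s_k}\star e_k)=\eta_{s_k}^{(j)}\star\partial_t^ie_k$. Hence the series converges in $L^p(\R\times M)$ after applying any
$\partial_t^iA^j$. By the Sobolev embedding in $t$, it converges as stated. Each $w_k$ is supported in time in $\supp f+[0,2s]$.

On $\{d>r\}$ we have $w_k=e_k\to0$, so $w=0$ there. Finally, suppose $\phi\in\Dom(A)$ vanishes on $\{d>r\}$. On $\{d>r+\epsilon\}$ we have
$A\phi=\lim_{\tau\to0}\tau^{-1}T(\tau)\phi=0$, by \eqref{eq:od}. So $A\phi$ also vanishes on $\{d>r\}$, and we may iterate.
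\end{proof}

\begin{proposition}\label{prop:loc}
Condition {\rm(L)} holds for every ball $B$.
\end{proposition}

\begin{proof}
It suffices to approximate $\phi\in L^p$ which vanishes on $\{\dist(\cdot,B)<2r\}$ for some $r>0$. Apply Lemma \ref{lem:cut} with $d=2r-\dist(\cdot,B)$, $\theta=\eta_s$, and
$f(t)=\eta(t)\phi$. Then $\phi_s=\int w(t)\,dt$ lies in $\Dom(A^\infty)$, and $A^j\phi_s|_B=0$ for all $j$. By \eqref{eq:ek}, $\phi_s$ differs from
$\int\eta_s(\tau)T(\tau)\phi\,d\tau$ by $O(s)$ in $L^p$. So $\phi_s\to\phi$ as $s\to0$.
\end{proof}

\begin{proposition}\label{prop:back}
Statement (iv) of Theorem \ref{thm:equiv} holds. If (b) of Theorem \ref{thm:time} holds too, then in the notation of (iv),
\begin{equation}\label{eq:dt}
 \delta^m\|\partial_tu\|_{L^p((t_0-\delta^m/2,\,t_0)\times B(x,\delta/2))}\le C\|u\|_{L^p(Q)} .
\end{equation}
\end{proposition}

\begin{proof}
By scaling, assume $\delta=1<\delta_0$ and $V(x,1)=1$. In this proof $\star$ is formed with $T^*$ and acts on $L^{p'}$. Let $v(t)=u(t_0-t)$ and
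$Q_1=(0,1)\times B(x,1)$. Let $f\in C_c^\infty((0,1/2);L^{p'})$ vanish outside $B(x,1/2)$.

For $l\ge0$, put $\sigma_l=2^{-l-2}$ and $\theta^l(\tau)=\int_0^\tau(\eta_{\sigma_{l+1}}-\eta_{\sigma_l})$. Then $\theta^l\in C_c^\infty(0,\sigma_l)$, and it satisfies the hypothesis of
Lemma \ref{lem:cut} with $s=\sigma_l$ and with $b_n$ independent of $l$. Apply that lemma to $T^*$, with $d=\rho(x,\cdot)-1/2$ and $r=1/4$. We obtain $w^l$, $e_{l,k}$, and
$s_{l,k}=4^{-mk}\sigma_l$ such that, by \eqref{eq:H},
\[
 (\partial_t-A^*)w^l=\eta_{\sigma_{l+1}}\star f-\eta_{\sigma_l}\star f-\sum_{k\ge1}\eta_{s_{l,k}}'\star e_{l,k}.
\]
The function $w^l(t_0-\cdot)$ is a test function for $u$, so the pairing of $v$ with this expression over $Q_1$ is zero. Sum over $l$. Since
$\eta_{\sigma_l}\star f\to f$ in $L^{p'}(\R\times M)$, we get
\begin{equation}\label{eq:rep}
 \iint_{Q_1}v\bar f=\iint_{Q_1}v\,\overline{\mathcal Rf},\qquad
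 \mathcal Rf=\eta_{\sigma_0}\star f+\sum_{l\ge0}\sum_{k\ge1}\eta_{s_{l,k}}'\star e_{l,k}.
\end{equation}
The double series converges absolutely in $L^{p'}$, by \eqref{eq:ek}.

By \eqref{V} there is $n$ such that $V(z,\tau^{1/m})\ge\tau^n/C$ for $z\in B(x,1)$ and $\tau\le1$. So \eqref{eq:gauss} for $T^*$ gives
$\|\eta_s'\star e\|_{L^\infty(Q_1)}\le Cs^{-n-2}\|e\|_1$ and $\|\eta_{\sigma_0}\star f\|_{L^\infty(Q_1)}\le C\|f\|_1$. Using \eqref{eq:ek} with $q=1$ and $N\ge n+3$, we find
$\|\mathcal Rf\|_{L^\infty(Q_1)}\le C\|f\|_1$. Thus $|\iint v\bar f|\le C\|v\|_{L^1(Q_1)}\|f\|_1$, and (iv) follows by duality. The proof for $T^*$ is the same.

Now assume (b), so that $\|A^*T(\tau)^*\|_{p'\to p'}\le C/\tau$. If $\theta$ is supported in $[s/2,s]$, then \eqref{eq:H} gives
\[
 \|\theta\star\partial_te\|_{p'}=\|\theta'\star e+A^*(\theta\star e)\|_{p'}\le C\big(\|\theta'\|_{L^1}+s^{-1}\|\theta\|_{L^1}\big)\|e\|_{p'} .
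\]
Since $f\mapsto e_{l,k}$ commutes with $\partial_t$, \eqref{eq:ek} yields $\|\mathcal R\partial_tf\|_{p'}\le C\|f\|_{p'}$. Using \eqref{eq:rep} with $\partial_tf$ in place of $f$ proves
\eqref{eq:dt}.
\end{proof}

\subsection{The equivalences}

\begin{proof}[Proof of Theorem \ref{thm:equiv}]
(ii)$\Rightarrow$(i): For $t<\delta_0^m$ we have $\delta(x,y,t)\ge t^{1/m}/8$. So Theorem \ref{thm:direct}, \eqref{V}, and \eqref{eq:swap} give \eqref{eq:gauss} after decreasing $c$.

(i)$\Rightarrow$(iv) is Proposition \ref{prop:back}.

(iv)$\Rightarrow$(ii): Let $u$ be an elementary solution or a heat function on $Q(x,\delta)$. Apply (iv) with radius $\delta/2$ and $t_0=(\delta/2)^m/4$. H\"older's inequality and
\eqref{V} give \eqref{eq:mv}, with $a=2^{-m-2}$, for almost every $t$. It holds for every $t$ by right continuity. So (iv) implies both (MV) and (H).

(i)$\Rightarrow$(iii) now follows from Proposition \ref{prop:loc}, applied to $T$ and $T^*$. Finally, (iii)$\Rightarrow$(ii) is Lemma \ref{lem:approx}(iii).
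\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:time}]
(b)$\Rightarrow$(a): Use \eqref{eq:dt} with $t_0=\delta^m/4$. This gives (D) with $a=1/4$.

(a)$\Rightarrow$(b): Let $\phi\in\Dom(A^\infty)$, $\delta^m=t/2$, and $u=T(t+\cdot)\phi$. By \eqref{V}, $M$ is covered by balls $B(z,a\delta)$ such that the $B(z,\delta)$ have bounded
overlap. Summing the $p$th powers of (D) gives $\delta^m\|\partial_tu\|_{L^p((-a\delta^m,0)\times M)}\le C\delta^{m/p}\|\phi\|_p$. Since
$\|AT(t)\phi\|_p\le M_0\|\partial_tu(s)\|_p$ for $-t<s<0$, we get $t\|AT(t)\phi\|_p\le C\|\phi\|_p$. Now use the density of $\Dom(A^\infty)$ and the closedness of $A$.

(c)$\Rightarrow$(b): Apply Schur's test, as for \eqref{eq:od}.

(b)$\Rightarrow$(c): This is a standard interpolation. By (b), $\|A^jT(t)\|_{p\to p}\le C_jt^{-j}$. The operator $A^jT(t)=T(t/2)A^jT(t/2)$ has a kernel because $T(t/2)$ maps $L^p$
boundedly into $L^\infty$ near each point. Let $f$ and $g$ be bounded and vanish outside $B(y,t^{1/m})$ and $B(x,t^{1/m})$, respectively. Put
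\[
 F(\tau)=\ip{T(\tau)f}g,\qquad G=V(x,t^{1/m})^{-1/p}V(y,t^{1/m})^{-1/p'}\|f\|_1\|g\|_1 .
\]
For $\tau\in[t/2,t]$, \eqref{eq:gauss} and \eqref{eq:swap} give $|F(\tau)|\le CGE_c(\rho(x,y),t)$ for some $c>0$. They also give
$\|T(\tau/4)f\|_p\|T(\tau/4)^*g\|_{p'}\le CG$. Hence
\[
 |F^{(2j)}(\tau)|=|\ip{A^{2j}T(\tau/2)\,T(\tau/4)f}{T(\tau/4)^*g}|\le C_jt^{-2j}G .
\]
On $[t/2,t]$ the Landau--Kolmogorov inequality reads
\[
 \sup|F^{(j)}|\le C_j\Big(t^{-j}\sup|F|+\big(\sup|F|\,\sup|F^{(2j)}|\big)^{1/2}\Big).
\]
So $|\ip{A^jT(t)f}g|\le C_jt^{-j}GE_{c/2}(\rho(x,y),t)$. Lemma \ref{lem:ae} and \eqref{eq:swap} give (c).
\end{proof}

\begin{thebibliography}{GHH}

\bibitem[AB]{AB} W. Arendt and A. V. Bukhvalov, \emph{Integral representations of resolvents and semigroups}, Forum Math. \textbf{6} (1994), 111--135.

\bibitem[AIN]{AIN} P. Auscher, C. Imbert, and L. Niebel, \emph{Fundamental solutions to Kolmogorov--Fokker--Planck equations with rough coefficients: existence, uniqueness, upper estimates}, arXiv:2403.17468.

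\bibitem[AQ]{AQ} P. Auscher and M. Qafsaoui, \emph{Equivalence between regularity theorems and heat kernel estimates for higher order elliptic operators and systems under divergence form}, J. Funct. Anal. \textbf{177} (2000), 310--364.

\bibitem[Baa]{Ba} K. Baadi, \emph{Degenerate parabolic equations in divergence form: fundamental solution and Gaussian bounds}, arXiv:2503.07569.

\bibitem[Bar]{Bar} M. T. Barlow, \emph{Diffusions on fractals}, in Lecture Notes in Math. 1690, Springer, 1998, 1--121.

\bibitem[Dav]{Da} E. B. Davies, \emph{Uniformly elliptic operators with measurable coefficients}, J. Funct. Anal. \textbf{132} (1995), 141--169.

\bibitem[EN]{EN} K.-J. Engel and R. Nagel, \emph{A short course on operator semigroups}, Springer, 2006.

\bibitem[GHH]{GHH} A. Grigor'yan, E. Hu, and J. Hu, \emph{Parabolic mean value inequality and on-diagonal upper bound of the heat kernel on doubling spaces}, Math. Ann. (2024).

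\bibitem[Heb]{He} W. Hebisch, \emph{Sharp pointwise estimate for the kernels of the semigroup generated by sums of even powers of vector fields on homogeneous groups}, Studia Math. \textbf{95} (1989), 93--106.

\bibitem[HK]{HK} S. Hofmann and S. Kim, \emph{Gaussian estimates for fundamental solutions to certain parabolic systems}, Publ. Mat. \textbf{48} (2004), 481--496.

\bibitem[HS]{HS} Q. Hou and L. Saloff-Coste, \emph{Time regularity for local weak solutions of the heat equation on local Dirichlet spaces}, arXiv:1912.12998.

\bibitem[JS]{JS} D. Jerison and A. S\'anchez-Calle, \emph{Estimates for the heat kernel for a sum of squares of vector fields}, Indiana Univ. Math. J. \textbf{35} (1986), 835--854.

\bibitem[MV]{MV} S. Mendelson and R. Vershynin, \emph{Entropy and the combinatorial dimension}, Invent. Math. \textbf{152} (2003), 37--55.

\bibitem[RST]{RST} L. G. Rogers, R. S. Strichartz, and A. Teplyaev, \emph{Smooth bumps, a Borel theorem and partitions of smooth functions on p.c.f.\ fractals}, Trans. Amer. Math. Soc. \textbf{361} (2009), 1765--1790.

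\bibitem[St1]{St} B. Street, \emph{Hypoellipticity and higher order Gaussian bounds}, arXiv:2410.14456.

\bibitem[St2]{St2} B. Street, \emph{Higher-order Gaussian bounds for maximally subelliptic boundary value problems}, arXiv:2609.00245.

\end{thebibliography}

\end{document}
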